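\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sub}{\subseteq}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\title{\bf Derivation algebras of plane curves and free divisors}
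\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
In characteristic 0 the Lie algebra of vector fields is a complete invariant of a normal affine variety. This theorem of Hauser and M\"uller \cite{HM1} and Siebert \cite{Si} extends work of Grabowski \cite{Gr} on the smooth case. For germs, Hauser and M\"uller \cite{HM2} proved that an isolated hypersurface singularity of dimension $\ge3$ is determined by its topological Lie algebra of derivations. Such germs are again normal. Without normality reconstruction may fail, and the positive results known to us need either vector fields without common zero, as in Skryabin \cite{Sk}, or a large torus action. In particular, Campillo, Grabowski and M\"uller \cite{CGM} use a root space decomposition to recover Gorenstein monomial curves, and simplicial Cohen-Macaulay toric varieties of dimension $\ge2$.

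We prove that every reduced plane curve singularity is determined by the abstract Lie algebra of derivations of its local ring. As a consequence, this Lie algebra is a complete invariant of isolated hypersurface singularities in all positive dimensions. Plane curves are the free divisors of dimension 1 in the sense of Saito \cite{Sa}, and our main result, Theorem 1, says that free divisors of arbitrary dimension are determined by their Lie algebra. A singular free divisor is never normal, and we assume no grading. Only vector fields on the divisor itself are used. For the larger Lie algebra of ambient vector fields tangent to a germ see \cite{HM3}.

Theorem 2 marks the limits of such statements. There are non-isomorphic complete intersection curves in 3-space with the same Lie algebra, and likewise non-isomorphic surfaces in 3-space. So neither of the two results of \cite{CGM} quoted above extends to non-toric singularities. The missing information is found in deformation theory. In Theorem 3 we recover a reduced affine variety or singularity from its groupoid of infinitesimal deformations, under hypotheses which cover all local complete intersections and all smoothable varieties. This may be compared with Wirthm\"uller's reconstruction of isolated complete intersection singularities from their discriminants \cite{W}.

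In the earlier theorems one typically shows that an isomorphism of Lie algebras is induced by an isomorphism of spaces. This is false for plane curves, so another method is needed. We first recover a partial normalization $E$ from the Lie algebra. Two free divisors with the same Lie algebra then appear as two projections of $E$. A de Rham type property of the differential forms on $E$ allows us to join these projections by a path along which the image deforms trivially. The last step uses the homotopy method familiar from Mather and Yau \cite{MY}.

\section{The ring of multipliers}
Let $k$ be an algebraically closed field of characteristic 0. By a {\em singularity} we mean a reduced quotient $R$, of positive dimension, of a formal power series ring over $k$. Its Lie algebra is $\Theta(R)=\Der_kR$. Two classical facts will be used repeatedly. If a derivation of a Noetherian $\Q$-algebra preserves an ideal then it preserves the minimal primes of that ideal \cite{Se2}. And a curve singularity with a derivation not preserving the maximal ideal is regular (Zariski's Lemma, see \cite{L}).

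Let $A$ be any reduced Noetherian $\Q$-algebra, with total ring of fractions $K$. Call a Lie subalgebra $L\sub\Der A$ {\em admissible} if it is a finitely generated faithful $A$-submodule. For example, $\Theta(R)$ is admissible. The {\em ring of multipliers}
\[E=\{g\in K,\; gL\sub L\}\]
is finite over $A$ because it embeds in $\End_AL$. The formula $D(g)Y=[D,gY]-g[D,Y]$ shows that $L$ maps $E$ into itself. The next result is a variant of the isomorphism theorems in \cite{Gr,Sk,Si}. We need it for rings with few closed points and for derivations with common zeros.

\begin{prop}
Let $L\sub\Der A$ and $L'\sub\Der A'$ be admissible, with rings of multipliers $E$ and $E'$. For every Lie ring isomorphism $\Phi:L\to L'$ there is a unique ring isomorphism $\phi:E\to E'$ with $\Phi(gD)=\phi(g)\Phi(D)$ for all $g\in E$ and $D\in L$. It satisfies $\Phi(D)=\phi\circ D\circ\phi^{-1}$.
\end{prop}

\begin{proof}
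We may assume $A=E$ and $A'=E'$. Identify $L'$ with $L$, so that $A$ and $A'$ are subrings of $\End_\Q L$. For $g$ in either ring we have $[\ad D,g]=D(g)$. By symmetry it is therefore enough to prove $A\sub A'$.

For $D\in L$ and $b\in A'$ consider the $A'$-linear operator $P_{D,b}:Y\mapsto D(b)Y(b)D$. From $\ad(bD)(Y)=b[D,Y]-Y(b)D$ one computes
\begin{equation}\label{quad}
\ad D\circ\ad(b^2D)-2\,\ad(bD)^2+\ad(b^2D)\circ\ad D=-4P_{D,b}.
\end{equation}
(Identities of this kind are common in simplicity proofs for Lie algebras of vector fields.) Let $\Pi$ be the $\Q$-span of all $P_{D,b}$. For $c\in A'$ we have $2cP_{D,b}=P_{(1+c)D,b}-P_{D,b}-P_{cD,b}$. Hence $\Pi$ is an $A'$-module. It is faithful: $cP_{D,b}=0$ gives $cD(b)^3=0$, so $cD(b)=0$. As $P_{D,b}$ is quadratic in $D$ and in $b$, polarization also shows $[\ad Z,\Pi]\sub\Pi$ for $Z\in L$.

Now we use the other module structure. Put $V=K\otimes_AL$ and let $M$ be the $K$-span of $\Pi$ in $\Hom_\Q(L,V)$. If $G_1,\ldots,G_r$ generate $L$ over $A$ then each $\ad D$ lies in $\End_KV+\sum K\ad G_i$. By (\ref{quad}), $M$ is contained in the left $\End_KV$-module generated by $1$, the $\ad G_i$ and the $\ad G_i\circ\ad G_j$. Thus $M$ is finite over $K$. Let $K$ act on $M$ from the left and $A'$ from the right, and let $H$ be the image of $K\otimes_\Q A'$ in $\End_KM$. This is a finite commutative $K$-algebra, and $A'\to H$ is injective. Each $Z\in L$ acts on $M$ by commutator with $\ad Z$. It thereby induces a derivation of $H$ compatible with its actions on $K$ and on $A'$.

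Let $\q$ be a minimal prime of $A'$. It is the contraction of a prime $\n$ of $H$. As $H$ is Artinian, $\n$ is minimal, and so $L$ acts on the field $H/\n$. This field is finite over the image of $K$, so a derivation of it is determined by its values on $K$. Consequently, for $a\in A$ the element $aZ$ acts on $H/\n$ as $a$ times $Z$. In particular,
\[(aZ)(b)=a\cdot Z(b)\quad\mbox{in $H/\n$, for all $Z\in L$, $b\in A'$.}\]
Since $L$ is faithful, some $Z(b)$ lies outside $\q$. Hence the image of $a$ in $H/\n$ belongs to the quotient field of $A'/\q$. Letting $\q$ vary we obtain an element $a'$ of the total ring of fractions of $A'$ with $(aZ)(b)=a'Z(b)$ for all $Z$ and $b$. This means $aZ=a'Z$. So $a'$ is a multiplier, $a'\in A'$, and $a=a'$ as operators on $L$.
\end{proof}

If $\Phi$ is linear over a common ring of constants then so is $\phi$. For normal $A$ we have $E=A$. In particular, normal singularities with isomorphic Lie algebras are isomorphic.

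\section{Differential forms on a free divisor}
Let $\cO=k[[X_0,\ldots,X_n]]$, $n\ge1$, and let $R=\cO/(f)$ be reduced, with maximal ideal $\m$ and total ring of fractions $K$. Write $x_i$ and $f_i$ for the classes of $X_i$ and $\partial f/\partial X_i$. We suppose that $R$ is a {\em free divisor}, i.~e., that the derivations of $\cO$ preserving $(f)$ form a free $\cO$-module. This always holds for $n=1$. By Saito's criterion \cite{Sa} the module has a basis whose coefficients are the columns of a matrix $S$ with $\det S=f$.

Let $E$ be the ring of multipliers of $\Theta=\Theta(R)$ and let $\cc=\{r\in R,\;rE\sub R\}$ be the conductor. (The related endomorphism ring of the Jacobian ideal is studied in \cite{GMS}.) Put $\Omega_K=\Hom_K(K\Theta,K)$, a free $K$-module of rank $n$, and define $d:K\to\Omega_K$ by $dg(D)=D(g)$. We shall compare the finite $R$-modules
\[\Lambda=\sum_iR\,dx_i\quad\mbox{and}\quad\Omega=\sum_{e\in E}E\,de.\]

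Suppose that $R'$ is a second free divisor with $\Theta(R')\simeq\Theta$. By Proposition 1 we may assume that $R'$ is a subalgebra of $E$, with the same $K$, $\Theta$ and $E$. Then $n$ and $\Omega$ are the same as well. The other objects attached to $R'$ are marked by a prime.

\begin{prop}
{\rm (i)} $\Lambda=\Hom_R(\Theta,R)$. It is an $E$-module of depth $n$.

{\rm (ii)} If $\sum r_i\,dx_i=0$ with $r_i\in R$ then $r_i\in\cc^n$ for all $i$.

{\rm (iii)} There is a unit $u\in K$ with $\cc'=u\cc$ and $\Lambda'=u\Lambda$.
\end{prop}

\begin{proof}
The matrix $S$ and its adjugate $S^*$ form a matrix factorization of $f$. So they define an exact 2-periodic complex of free $R$-modules, and the dual complex is exact too. We have $\Theta=\operatorname{im}S\sub R^{n+1}$. Exactness of the dual complex shows that the $dx_i$ generate $\Hom_R(\Theta,R)$, that this module has depth $n$, and that the rows of $S^*$ generate the relations. It is an $E$-module because $\Theta$ is. From $E\Theta=\Theta$ we get $D(R)\sub\cc$ for all $D\in\Theta$. Hence $S$ has entries in $\cc$ and $S^*$ has entries in $\cc^n$. This proves (i) and (ii).

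As $R$ is Gorenstein, $\cc=\Hom_R(E,R)$ is the Matlis dual of the $n$-th local cohomology of $E$. The same holds for $\cc'$. So these two fractional ideals of $E$ are isomorphic, say $\cc'=u\cc$. Now (iii) follows from $\Lambda=\Hom_E(\Theta,\cc)$.
\end{proof}

Write $dx$ for the column with entries $dx_i$. For every $e\in E$ there is a matrix $T$ over $R$ with $e\,dx=T\,dx$. We say that $T$ {\em represents} $e$. Over $K$ the relations between the $dx_i$ are the multiples of $(f_0,\ldots,f_n)$. Hence
\begin{equation}\label{rank}
T_{ij}=e\delta_{ij}+v_if_j\quad\mbox{with}\quad v_i\in K.
\end{equation}
Then $\tr T=(n+1)e+\sum v_if_i$, and we obtain
\begin{equation}\label{jac}
\sum_if_iT_{ij}=(\tr T-ne)f_j .
\end{equation}

The next two propositions show that every form in $\Omega$ is exact modulo $\Lambda$. The reasons are different for curves and in higher dimension.

\begin{prop}
Let $n=1$.

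{\rm (i)} $\Omega=\Lambda+dE$.

{\rm (ii)} The ring $E$ is local and not regular, unless $R$ is smooth, a node or an ordinary cusp.
\end{prop}

\begin{proof}
(i) Let $\Res:\Omega_K\to k$ be the sum of the residues on the branches. Since $R$ is Gorenstein, $\Omega_K$ has a basis $\eta$ such that $g\in K$ lies in $R$ if and only if $\Res(gR\eta)=0$, see \cite[Chapter IV]{Sr}. Every continuous linear form on $\Omega_K$ can be written as $\alpha\mapsto\Res(\alpha(D)\eta)$ with $D\in K\Theta$. The subspace $\Lambda+dE$ is open. So we have to show that such a form vanishes on $\Omega$ if it vanishes on $\Lambda+dE$.

Vanishing on $\Lambda$ means $D\in\Theta$. Vanishing on $dE$ then gives, for $r\in R$ and $e\in E$,
\[\Res(rD(e)\eta)=\Res(D(re)\eta)-\Res(eD(r)\eta)=0,\]
because $eD(r)\in R$. Hence $D(e)\in R$. Let $T$ represent $e$, and let $A$ be a matrix over $R$ with $d(Dx)=A\,dx$. Taking the Lie derivative of $e\,dx=T\,dx$ along $D$ we find
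\[\bigl(D(e)+AT-TA-D(T)\bigr)\,dx=0.\]
By Proposition 2 (ii) this matrix has entries in $\cc$. Its trace is $2D(e)-D(\tr T)$, and $D(\tr T)\in\cc$. Thus $D(e)\in\cc$. It follows that $\Res(e'D(e)\eta)=0$ for all $e,e'\in E$, as required.

(ii) Let $R$ be singular. If $E\simeq k[[t]]$ then $\Lambda\simeq E$. So $E$ is generated over $R$ by two elements and $R$ has multiplicity 2. If $E$ is not local then it has an idempotent $e\ne0,1$, and both summands of $\Lambda=e\Lambda\oplus(1-e)\Lambda$ are cyclic over $R$. By Zariski's Lemma $eR$ and $(1-e)R$ are regular. Again the multiplicity is 2. We may thus take $f=y^2-x^m$. With $w=y/x$ we get $\Lambda=R[w]\,dx$. Since $\Theta$ and $\Lambda$ are dual they have the same multipliers. Hence $E=R[w]=k[[x,w]]/(w^2-x^{m-2})$ for $m\ge3$, and this ring is local and singular for $m\ge4$.
\end{proof}

For $n\ge2$ put $N=\cc\Lambda$ and consider the ideal $I=\{e\in E,\;e\Lambda\sub N\}$ of $E$.

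\begin{prop}
Let $n\ge2$.

{\rm (i)} $E=R+I$ and $I^2\sub\cc$.

{\rm (ii)} $\Omega=\Lambda+dI$, and the map $d:I\to\Omega/N$ is $R$-linear.

{\rm (iii)} $uN=N=N'$ and $I=I'$.

{\rm (iv)} If $R=E$ then $R'=E$. If $R\ne E$ then $E$ is local, and its maximal ideal $\m_E$ satisfies $\dim_k\Lambda/\m_E\Lambda=n+1$.
\end{prop}

\begin{proof}
(i) Let $T_1,T_2$ represent $e_1,e_2\in E$. By (\ref{rank}) and (\ref{jac}),
\[(T_2-e_2)T_1=(\tr T_1-ne_1)(T_2-e_2).\]
Denote by $T^\circ$ the trace-free part of a matrix $T$. The equation shows that $ne_1T_2^\circ-e_2T_1^\circ$ has entries in $R$. By symmetry, so does $ne_2T_1^\circ-e_1T_2^\circ$, and hence so does $(n^2-1)e_2T_1^\circ$. Since $n\ge2$ and $e_2$ is arbitrary, $T_1^\circ$ has entries in $\cc$. Therefore $e_1-\tr T_1/(n+1)\in I$. This proves $E=R+I$.

An element $e\in I$ is represented by a matrix $T$ over $\cc$. By (\ref{rank}) we have $(T_{00}-e)(T_{11}-e)=T_{01}T_{10}$, whence $e^2\in\cc$. Polarization gives $I^2\sub\cc$.

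(ii) The Lie algebra $\Theta$ preserves $\cc$ and $\Lambda$, hence also $I$. For $e_1,e_2\in I$ the form $e_1\,de_2$ thus maps $\Theta$ into $I^2\sub R$. So it lies in $\Lambda$. For $r\in R$ and $e\in I$ we have $d(re)-r\,de=e\,dr\in N$. Both assertions now follow from (i).

(iii) Let $c\in\cc$, and let $e\in I$ be represented by $T$ over $\cc$. The rows of $ce-cT$ are relations between the $dx_i$ with coefficients in $R$. So their entries lie in $\cc^n\sub\cc^2$, and $ce\in\cc^2$. It follows that $c\,de=d(ce)-e\,dc\in N$. With (ii) we obtain $\cc\Omega=N$, and likewise $\cc'\Omega=N'$. Therefore
\[uN=\cc\Lambda'\sub N\quad\mbox{and}\quad uN=\cc'\Lambda\sub N'=u^2N.\]
This gives $uN=N=N'$. Then $I'=\{e\in E,\;eu\Lambda\sub uN\}=I$.

(iv) If $R=E$ then $1\in I=I'$, so $1\in\cc'$ by (i). If $R\ne E$ then $I^2\sub\cc\sub\m$. Hence $E$ is local with $\m_E=\m+I$, and $\m_E\Lambda=\m\Lambda$. By Proposition 2 (ii) the $dx_i$ form a basis of $\Lambda/\m\Lambda$.
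\end{proof}

\section{Reconstruction of the singularity}
We keep the free divisors $R,R'\sub E$ and suppose for the moment that $E$ is local, and that $R\ne E$ if $n\ge2$. Let $U$ be a Zariski open subset of the affine line containing 0 and 1, with coordinate $\lambda$ and coordinate ring $C$. Whenever $U$ is shrunk, the points 0 and 1 are kept.

For a finite $R$-module $M$ let $M_C$ be the $\m$-adic completion of $M\otimes_kC$. This is an exact functor, and $M_C\sub M[[\lambda]]$. An element $\alpha\in M_C$ has a value $\alpha(c)\in M$ for each $c\in U$. The map $d$ extends to a continuous $C$-linear map $E_C\to\Omega_C$. Put
\[u_\lambda=1-\lambda+\lambda u.\]
This is a unit of $K[[\lambda]]$, and $u_\lambda\Lambda_C\sub\Omega_C$ because $\Lambda$ and $u\Lambda=\Lambda'$ lie in $\Omega$.

\begin{prop}
For suitable $U$ there are $\xi_0,\ldots,\xi_n\in(\m_E)_C$ and $\alpha_0,\ldots,\alpha_n\in\Lambda_C$ such that $d\xi_i=u_\lambda\alpha_i$, $\xi_i(0)=x_i$ and $\xi_i(1)=x_i'$.
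\end{prop}

\begin{proof}
Consider the $C$-linear map
\[\Psi:\Lambda_C\oplus(\m_E)_C\to\Omega_C,\quad(\alpha,\xi)\mapsto u_\lambda\alpha-d\xi.\]
We claim that its image contains $\Omega$ if $U$ is small enough.

For $n=1$ the space $\Omega/dE=\Omega/d\m_E$ is finite dimensional. By Proposition 3, applied to $R$ and to $R'$, the map $u_\lambda:\Lambda[\lambda]\to(\Omega/dE)[\lambda]$ is surjective at $\lambda=0$ and at $\lambda=1$. Hence it is surjective over some $U$.

For $n\ge2$ we use the two $R[\lambda]$-linear maps
\[(\Lambda\oplus I)[\lambda]\to(\Omega/N)[\lambda],\;\;(\alpha,\xi)\mapsto u_\lambda\alpha-d\xi,\qquad\mbox{and}\qquad u_\lambda:N[\lambda]\to N[\lambda].\]
By Proposition 4 both are surjective at 0 and at 1. Modulo $\m$ their cokernels are finite $k[\lambda]$-modules, so they vanish over some $U$. By Nakayama's Lemma both maps become surjective after completion. Then $\Psi$ is surjective, and the claim is proved.

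Now put $w_i=(1-\lambda)(dx_i,x_i)+\lambda(u^{-1}dx_i',x_i')$. Then $\Psi(w_i)=\lambda(1-\lambda)\beta_i$ with
\[\beta_i=u\,dx_i+u^{-1}dx_i'-dx_i-dx_i'\in\Omega.\]
Choose $\tilde w_i$ with $\Psi(\tilde w_i)=\beta_i$ and take $(\alpha_i,\xi_i)=w_i-\lambda(1-\lambda)\tilde w_i$.
\end{proof}

\begin{thm}
Let $R$ and $R'$ be free divisors, for example plane curve singularities. If the Lie algebras $\Theta(R)$ and $\Theta(R')$ are isomorphic then $R$ and $R'$ are isomorphic $k$-algebras.
\end{thm}

\begin{proof}
Embed both rings in $E$ as before. For $n\ge2$ we may assume $R\ne E$ by Proposition 4 (iv). For $n=1$ the exceptions in Proposition 3 (ii) are recognized from $E$ and $\Theta$: for the node $E$ is not local, for the cusp $E$ is regular and $\Theta$ preserves $\m_E$, and for the smooth curve $E$ is regular and $\Theta$ does not preserve $\m_E$. So for $n=1$ we may assume that $E$ is local and not regular.

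Take $\xi_i$ and $\alpha_i$ from Proposition 5. Via $X_i\mapsto\xi_i$ we regard $E_C$ and $\Lambda_C$ as modules over $\cO_C=C[[X_0,\ldots,X_n]]$. This ring is regular and factorial, and its maximal ideals are the $(X,\lambda-c)$, $c\in U$.

We first show that $\Lambda_C$ is generated by the $\alpha_i$. The condition
\[\Lambda=\sum k\,\alpha_i(c)+(\xi(c))\Lambda+\m_E^{n+2}\Lambda\]
is open in $c$. It holds at 0 and 1 because $\alpha_i(0)=dx_i$ and $\alpha_i(1)=u^{-1}dx_i'$. Shrink $U$ so that it holds everywhere. A module of length $\le n+1$ is killed by $\m_E^{n+1}$. So Nakayama's Lemma gives $\m_E^{n+1}\Lambda\sub(\xi(c))\Lambda$, and the $\alpha_i(c)$ span $\Lambda/(\xi(c))\Lambda$. They even form a basis. For $n\ge2$ this follows from Proposition 4 (iv). For $n=1$ the faithful $E$-module $\Lambda$ would otherwise be cyclic over $k[[\xi(c)]]$. Then $E=k[[\xi(c)]]$, and $\Omega=\sum E\,d\xi_i(c)=u_c\Lambda$ would be cyclic, making $E$ regular by Zariski's Lemma.

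Let $M=\Lambda_C/(X)\Lambda_C$. We have seen that the $\alpha_i$ form a basis of every fibre of the finite $C$-modules $M/\m_E^{n+1}M$ and $M/\m_E^{n+2}M$. Hence they form a basis of both modules, and $\m_E^{n+1}M=0$ by Nakayama's Lemma. Thus $M$ is free over $C$ with basis $\alpha_0,\ldots,\alpha_n$. By completeness the $\alpha_i$ generate $\Lambda_C$ over $\cO_C$.

Next we find an equation for the family. The element $\lambda-c$ is regular on $\Lambda_C$ with quotient $\Lambda$. So $\Lambda_C$ has depth and dimension $n+1$ at every maximal ideal of $\cO_C$, and its projective dimension is 1. Finite projective $\cO_C$-modules are free. Hence the relations between the $\alpha_i$ are given by a square matrix with entries in $(X)$ and determinant $\Delta\ne0$, and all associated primes of $\Lambda_C$ have height 1. The annihilator of $\Lambda_C$ is the kernel of $\cO_C\to E_C\sub K[[\lambda]]$, a radical ideal. So it is generated by a reduced element $F$.

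Each prime factor of $F$ generates the kernel of the map from $\cO_C$ to one of the factors of $K((\lambda))$. Over that field $\Lambda_C$ spans a space of dimension $n$. Therefore $F^n$ divides $\Delta$. At $\lambda=0$ our matrix presents the rank $n$ module $\Lambda$ over $\cO$, so $(\Delta(0))=(f^n)$. It follows that $F(0)$ divides $f$. Since $F(0)$ vanishes in $R$ we get $\cO/(F(0))=R$. In the same way $\cO/(F(1))=R'$.

Finally we show that the family is trivial. Write $F_i=\partial F/\partial X_i$. Applying $d$ to $F(\xi,\lambda)=0$ and cancelling $u_\lambda$ gives $\sum F_i\alpha_i=0$. Over $K[[\lambda]]$ this generates all relations between the $\alpha_i$, as it does modulo $\lambda$. For $e\in E_C$ choose a matrix $T$ over $\cO_C$ with $e\alpha=T\alpha$. The computation leading to (\ref{jac}) yields
\begin{equation}\label{fam}
neF_j=(\tr T)F_j-\sum_iT_{ij}F_i\quad\mbox{in }E_C.
\end{equation}
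On the other hand, differentiating $F(\xi,\lambda)=0$ with respect to $\lambda$ gives $\partial_\lambda F=-\sum_j(\partial_\lambda\xi_j)F_j$ in $E_C$. We apply (\ref{fam}) to the elements $e=\partial_\lambda\xi_j\in(\m_E)_C$ and obtain
\[\partial_\lambda F=AF+\sum_iB_iF_i\quad\mbox{with}\quad A,B_i\in\cO_C.\]
By Proposition 6 below it suffices to have $B_i\in(X)$.

For $n\ge2$ the quotients of $\Lambda_C$ by $(X)\Lambda_C$ and by $\m_E\Lambda_C$ are both free of rank $n+1$ over $C$. So these submodules coincide. Then the matrices $T$, and with them the $B_i$, can be chosen over $(X)$.

For $n=1$ the derivation $\delta=\partial_\lambda-\sum B_i\partial_{X_i}$ satisfies $\delta F=AF$. Hence it preserves the ideal $J=(F,F_0,F_1)$. We have $\Delta\in(X)^2$, and $\Delta/F$ is a unit at $(X,\lambda)$. So $F\in(X)^2$ and $J\sub(X)$. As $R$ has an isolated singularity, $J+(\lambda)$ has height 3. Thus $(X)$ is a minimal prime of $J$ and is preserved by $\delta$. This gives $B_i=-\delta X_i\in(X)$.
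\end{proof}

We have used the following standard criterion, for which we include the argument since no finite determinacy is available.

\begin{prop}
Let $F\in(X)\,\cO_C$.

{\rm (i)} If $\partial_\lambda F\in(F)+(X)(F_0,\ldots,F_n)$ then the algebras $\cO/(F(c))$, $c\in U$, are all isomorphic.

{\rm (ii)} If $\cO/(F(c))\simeq\cO/(F(0))$ for infinitely many $c$ then $(\partial_\lambda F)(0)$ lies in the ideal generated by $F(0)$ and its partial derivatives.
\end{prop}

\begin{proof}
Let $G_j$ be the algebraic group generated by the units and the automorphisms of $\cO/(X)^j$. Its orbits are locally closed, and $F$ defines a morphism $U\to\cO/(X)^j$.

(i) There is a derivation $\delta$ with $\delta\lambda=1$ which preserves $(F)$ and $(X)$. For $c\in U$ the series $Y_i=\sum_m(c-\lambda)^m\delta^m(X_i)/m!$ in $k[[X,\lambda-c]]$ generate $(X)$ and are killed by $\delta$. So $F$ equals $F(c)(Y)$ up to a unit. Hence the formal neighbourhood of $c$, and then a Zariski neighbourhood, is mapped into one orbit. As $U$ is connected, all of $U$ is mapped into one orbit. For two points of $U$ the elements of $G_j$ carrying one jet to the other form a coset $Z_j$ of a closed subgroup. The images of the $Z_l$, $l\ge j$, in $Z_j$ are again such cosets, so they stabilize. Therefore $\varprojlim Z_j$ is not empty.

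(ii) For every $j$ the preimage of the orbit of $F(0)$ is infinite and locally closed, hence open. So $(\partial_\lambda F)(0)$ is tangent to the orbit and lies in the stated ideal modulo $(X)^j$. Apply Krull's Intersection Theorem.
\end{proof}

The dimension of a singularity is that of $E$, and isolated hypersurface singularities of dimension $\ge2$ are normal. Proposition 1 and Theorem 1 thus give

\begin{cor}
Isolated hypersurface singularities of positive dimension are isomorphic if and only if their Lie algebras of derivations are isomorphic.
\end{cor}

\begin{rems}
(i) Theorem 1 and Corollary 1 also hold for complex analytic germs. Proposition 1 applies to their local rings and shows that an isomorphism of Lie algebras extends to the completions. So the germs are formally isomorphic, hence isomorphic by Artin's theorem \cite{A}.

(ii) The given isomorphism of Lie algebras need not be induced by an isomorphism $R\to R'$. Let $R\sub k[[t]]$ be any irreducible curve singularity which is not monomial. Then $\Theta\sub k[[t]]\partial_t$ by \cite{Se1}. No element of $\Theta$ has order $\le1$, since it could be transformed into a multiple of $\partial_t$ or $t\partial_t$. Let $j\ge1$ be maximal with $D=t^j\partial_t\notin\Theta$. Then $[D,\Theta]\sub t^{j+1}k[[t]]\partial_t\sub\Theta$. So $\ad D$ is an outer derivation, and the one-parameter group generated by $D$ preserves $\Theta$ but not $R$. By Proposition 1 it contains automorphisms of $\Theta$ which do not come from $R$. Neither phenomenon occurs for monomial curves \cite[Theorems 2 and 3]{CGM}.
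\end{rems}

\section{Singularities with the same Lie algebra}
Theorem 1 extends neither to complete intersection curves nor to arbitrary hypersurfaces.

\begin{thm}
{\rm (i)} There are infinitely many pairwise non-isomorphic complete intersection curve singularities in 3-space with the same Lie algebra.

{\rm (ii)} There are non-isomorphic irreducible surface singularities in 3-space with the same Lie algebra.
\end{thm}

\begin{proof}
(i) Let $B=k[a,b]/(a^5-1,b^5-1)\simeq k^{25}$ and $\tilde R=B[[t]]$. Let $B_j$ be spanned by the monomials of degree $\le j$. Then $B_8=B$, and $B_7$ consists of the elements in which $a^4b^4$ does not occur. For $c\in k$ let $R_c=k[[x,y,z]]\sub\tilde R$ with
\[x=at+a^4(b+b^4)t^4,\quad y=bt,\quad z=t+ab^4t^4+c\,a^4b^3t^6.\]
Both $x^5-z^5$ and $y^5-z^5$ lie in $t^8\tilde R$. Hence the initial forms of $R_c$ make up the ring $\bigoplus B_jt^j\simeq k[X,Y,Z]/(X^5-Z^5,Y^5-Z^5)$. So $R_c$ is a complete intersection containing $t^8\tilde R$, and $R_c\cap t^j\tilde R$ is the $j$-th power of its maximal ideal.

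Let $\vartheta=t\partial_t$ and $D=h\vartheta$ with $h\in B((t))$, and let $\varepsilon\in k$. We claim:
\[\mbox{if }\;Dx,\;Dy,\;Dz-\varepsilon a^4b^3t^6\in R_c\;\mbox{ then }\;\ord h\ge2\;\mbox{ and }\;\varepsilon=0.\]
Let $j=\min(\ord h,2)$ and let $h_j$ be the coefficient of $t^j$ in $h$. Then $h_j,ah_j,bh_j\in B_{j+1}$. This forces $j\ge0$ and $h_j\in B_j$. Modulo $t^7$ we have
\[y\vartheta x-x\vartheta y\equiv3w_1t^5,\quad z\vartheta x-x\vartheta z\equiv3w_2t^5,\quad y\vartheta z-z\vartheta y\equiv3at^5,\]
where $w_1=a^4(b^2+1)$ and $w_2=a^4(b+b^4)-a^2b^4$. Suppose $j\le1$. The products of $yDx-xDy$ and of $zDx-xDz$ with monomials of degree $2-j$ in $x,y,z$ lie in $R_c$. So $h_jw_2$, $ah_jw_2$ and $bh_jw_1$ lie in $B_7$. These three conditions say that the coefficients of $1$, $a$ and $b$ in $h_j$ vanish, a contradiction. Hence $j=2$. Now $y(Dz-\varepsilon a^4b^3t^6)-zDy\in R_c$ gives $3ah_2-\varepsilon a^4b^4\in B_7$, so $\varepsilon=0$.

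By the claim, $\Theta(R_c)$ consists of those $h\vartheta$ with $\ord h\ge2$ which map $x,y,z$ into $R_c\cap t^3\tilde R$. Modulo $t^8$, neither these three values nor the space $R_c\cap t^3\tilde R$ depend on $c$. So all $R_c$ have the same Lie algebra.

An isomorphism between two of the $R_c$ extends to their normalization $\tilde R$. The automorphism group of $\tilde R/(t^8)$ acts on the Grassmannian of subspaces, and its Lie algebra consists of derivations $h\vartheta$. The claim with $\varepsilon=1$ says that the curve $c\mapsto R_c/t^8\tilde R$ is nowhere tangent to an orbit. So each isomorphism class occurs for only finitely many $c$.

(ii) Let $R=k[[x,y,z]]/(f)$ with
\[f=z^9(x^9+y^9)+x^{18}+y^{18}+z^{30}x^6y^4+z^{31}x^4y^6.\]
The initial form of $f$ is irreducible, so $R$ is a domain, say with quotient field $K$. Write $f=xp+yq$ with $q=y^8(z^9+y^9)$. Put $s=p/y=-q/x\in K$ and $\p=(x,y)R$. Then $s\p\sub\p^8\m^9$.

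The ring $R_\p$ is an ordinary 9-fold point. Its conductor is $\p^8R_\p$, and $\p$ becomes principal in its normalization. As $R$ is Cohen-Macaulay and $\p^8$ is primary, we get for $g\in K$ and any $j$:
\begin{equation}\label{cond}
\p^jg\sub\p^{8+j}\quad\mbox{implies}\quad g\in\p^8.
\end{equation}
In particular $s^2\in\p^8$. Let $R_c=k[[x+cs,y,z]]\sub R[s]=R+Rs$. A monomial of degree $j\ge2$ in $x+cs$ and $y$ is congruent modulo $\p^{j+1}$ to the same monomial in $x$ and $y$. By successive approximation $\p^j=(x+cs,y)^jR_c$ for $j\ge2$. Hence $R[s]=R_c+R_cs$, and $R_c$ has quotient field $K$.

By Taylor's formula $f(x+\lambda s,y,z)$ is a polynomial in $\lambda$ without constant term and with coefficients in $s\p^8\sub\p^{15}\m^9$. The same approximation writes it as $\lambda\, r(x+\lambda s,y,z)$ with $r\in(x,y)^{15}(x,y,z)^9\,k[\lambda][[x,y,z]]$. Put $F=f-\lambda r$. Each $F(c)$ has the same initial form as $f$. So it is irreducible and is the equation of $R_c$.

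We show that a vector field $D$ on 3-space tangent to $F(c)=0$ has coefficients in $(x,y)^2$. Work in $k((z))[[x,y]]$. Modulo $(x,y)^{12}$ we have $F(c)/z^9\equiv h=x^9+y^9+\gamma$, where $\gamma=z^{21}x^6y^4+z^{22}x^4y^6$. The terms of degree 8 show that $D$ preserves $(x,y)$. So $Dh\equiv9vh$ for some $v$. Writing $D-v(x\partial_x+y\partial_y)=v_1\partial_x+v_2\partial_y+v_3\partial_z$ we get
\[v_1h_x+v_2h_y+v_3\gamma_z+v\gamma\equiv0\mod(x,y)^{12}.\]
The initial forms of $h_x,h_y,\gamma_z,\gamma$ span the same space as $x^8,y^8,x^6y^4,x^4y^6$. These monomials have no syzygy of degree $<12$. Hence $v,v_1,v_2,v_3\in(x,y)^2$.

Thus every $D\in\Theta(R_c)$ maps $R_c$ into $\p^2$, and $\p^j$ into $\p^{j+1}$ for $j\ge2$. For $g\in\p^2$ we get $gD(s)=D(gs)-sD(g)\in\p^{10}$. So $D(s)\in\p^8$ by (\ref{cond}). It follows that
\[\Theta(R_c)=\{D\in\Der_kK,\;D(R[s])\sub\p^2\},\]
independently of $c$.

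Differentiating $F(x+\lambda s,y,z)=0$ shows that $(\partial_\lambda F)(0)=-sf_x$ in $R$. By Proposition 6 (ii) it remains to check $sf_x\notin(f_x,f_y,f_z)R$. Put $X=x^9$, $Y=y^9$, $Z=z^9$ and compute modulo $\m^{34}$. The element is then $-9x^7y^8(Z+Y)(Z+2X)$, of degree 33. The ideal $(f,f_x,f_y,f_z)$ is generated by $x^8(Z+2X)$, $y^8(Z+2Y)$ and $z^8(X+Y)$. Sorting monomials by their exponents modulo 9, membership would mean
\[(Z+Y)(Z+2X)\in\bigl(X(Z+2X),\;Z+2Y,\;Z(X+Y)\bigr).\]
Setting $Z=-2Y$, the form $Y(X-Y)$ would be a linear combination of $X(X-Y)$ and $Y(X+Y)$. It is not.
\end{proof}

\section{Reconstruction from deformations}
In this section a {\em variety} is a reduced quotient $A$ of $P=k[X_1,\ldots,X_m]$ or of $P=k[[X_1,\ldots,X_m]]$ without components of dimension 0. For an Artinian local $k$-algebra $\Gamma$ with residue field $k$ let $\Def_A(\Gamma)$ be the groupoid of flat $\Gamma$-algebras with an identification of the closed fibre with $A$. Equivalences $\Def_A\simeq\Def_B$ are understood to be compatible with base change in $\Gamma$.

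A {\em formal deformation} of $A$ is a flat, $\tau$-adically complete $k[[\tau]]$-algebra $\cA$ with $\cA/\tau\cA=A$. It is a quotient of $P[[\tau]]$, hence excellent (see \cite{V} for the polynomial case). Its {\em generic fibre} $\cA[1/\tau]$ is a Jacobson ring. We call $A$ {\em smoothable} if some formal deformation has regular generic fibre. Since $A$ is reduced, $\cA$ is reduced and integrally closed in $\cA[1/\tau]$. If $A$ satisfies Serre's condition $S_2$ then $A$ is locally equidimensional and $\cA$ satisfies $S_2$, see \cite[\S\S\,5.10, 5.12]{EGA}.

\begin{prop}
Let the variety $A$ satisfy $S_2$ and be a complete intersection at all primes of height 1. Then $A$ has a formal deformation with normal generic fibre.
\end{prop}

\begin{proof}
We use linkage \cite{PS}. Treating connected components separately, let $A=P/J$ with $J$ of pure height $r$. Let $\Sigma$ be the finite set consisting of the minimal primes of $A$ and its singular primes of height 1. Choose a regular sequence $f_1,\ldots,f_r\in J$ which generates $J$ at all primes in $\Sigma$. Put $J'=(f):J$, so that $(f):J'=J$. Choose $h\in J'$ outside all primes in $\Sigma$.

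In $Q=P[[\tau]]$ let $\ff$ be generated by the regular sequence $f_i-c_i\tau h$, with $c_i\in k$. In characteristic 0 a function is constant on each component of its critical locus, so it has finitely many critical values. Applying this to the functions $f_i/\tau h$ in turn, we choose the $c_i$ so that $Q/\ff$ is regular where $\tau h\ne0$. Put $\cA=Q/(\ff:J'Q)$. It embeds in a direct sum of copies of $Q/\ff$, so it has no $\tau$-torsion. Since $\ff\sub J'Q$ we have
\[\Ext^1_{Q/\ff}(Q/J'Q,Q/\ff)=\Ext^{r+1}_Q(Q/J'Q,Q)=\Ext^{r+1}_P(P/J',P)[[\tau]],\]
and this module has no $\tau$-torsion either. Hence reduction modulo $\tau$ maps $\ff:J'Q$ onto $(f):J'=J$. So $\cA$ is a formal deformation of $A$, and it satisfies $S_2$.

Suppose that $\q$ is a singular prime of $\cA$ of height 1 with $\tau\notin\q$. Then $h\in\q$. A minimal prime $\p$ of $\q+(\tau)$ gives a prime of height 1 in $A$ containing $h$. So $A_\p$ is regular. Then $\cA_\p$ and $\cA_\q$ are regular, a contradiction.
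\end{proof}

\begin{thm}
Let $A$ and $B$ be varieties with $\Def_A\simeq\Def_B$. Suppose that
\begin{itemize}
\item[{\rm (a)}] $A$ is smoothable, or
\item[{\rm (b)}] $A$ and $B$ satisfy $S_2$, and $A$ is a complete intersection at all primes of height 1.
\end{itemize}
Then $A$ and $B$ are isomorphic.
\end{thm}

\begin{proof}
The $\Gamma$-derivations of an object of $\Def_A(\Gamma)$ are the automorphisms of its extension to $\Gamma[\varepsilon]$, $\varepsilon^2=0$, which are trivial modulo $\varepsilon$. Scalars $\gamma\in\Gamma$ act through $\varepsilon\mapsto\gamma\varepsilon$. Brackets are computed from commutators over $\Gamma[\varepsilon_1,\varepsilon_2]$ and the map $\varepsilon\mapsto\varepsilon_1\varepsilon_2$. So the equivalence induces $\Gamma$-linear isomorphisms of Lie algebras, compatible with base change.

Choose a formal deformation $\cA$ of $A$ whose generic fibre is regular in case (a) and normal in case (b). Then $\cA$ is normal. Applying the equivalence to the $\cA/\tau^j\cA$ and passing to the limit, we get a formal deformation $\cB$ of $B$ and a $k[[\tau]]$-linear isomorphism
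\[L=\Der_{k[[\tau]]}\cA\simeq\Der_{k[[\tau]]}\cB.\]
These Lie algebras are admissible. Indeed, $L$ is a submodule of $\cA^m$. At a minimal prime $\q$ of $\cA$, of height $r$ in $P[[\tau]]$, it is defined by $r$ linear equations. The minimal primes of $\q+(\tau)$ are associated to $A$, so they are not maximal. Hence $r<m$ and $L_\q\ne0$. The same applies to $\cB$. By Proposition 1 we may now regard $\cB$ as a $k[[\tau]]$-subalgebra of $\cA$ with normalization $\cA$. The conductor $\cc$ of this extension is stable under $L$.

Let $\n$ be a maximal ideal of $\cA[1/\tau]$ with regular local ring. Its residue field is finite over $k((\tau))$. The minimal polynomials of the $X_i$ have invertible Jacobian matrix at $\n$, and they form a regular system of parameters of $P[[\tau]]$ there. So every regular system of parameters has invertible Jacobian matrix. Choose one whose first members generate the ideal of $\cA$. The derivations dual to the remaining members belong to $L_\n$. They can lower the order of any nonzero non-unit of $\cA_\n$. Hence $\cc_\n=\cA_\n$.

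In case (a) this gives $\cB[1/\tau]=\cA[1/\tau]$. In case (b) it shows that $\cc$ lies in no prime of height $\le1$ of $\cA[1/\tau]$, hence in no such prime of $\cB[1/\tau]$. As the latter ring satisfies $S_2$, the two rings are again equal. Finally, $\cB$ is integrally closed in $\cB[1/\tau]$. Thus $\cB=\cA$ and $B=A$.
\end{proof}

\begin{cor}
Reduced local complete intersections without isolated points, affine or formal, are determined by their groupoids of deformations. In particular, these groupoids distinguish the singularities of Theorem 2.
\end{cor}

\begin{rem}
For an affine variety the groupoid $\Def_A$ depends only on the quasi-isomorphism class of the tangent dg Lie algebra \cite{H}, whose cohomology in degree 0 is $\Der_kA$. So under (a) or (b) this derived Lie algebra of vector fields determines the variety. We leave open what happens for varieties satisfying neither hypothesis.
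\end{rem}

\end{document}
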